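\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[A short proof of the $M_2$-rank difference formulas]{A short proof of the $M_2$-rank difference formulas for partitions without repeated odd parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Lovejoy and Osburn for $M_2$-rank
differences modulo $3$ and $5$. It consists in applying one partial fraction
identity twice. No further relation among sums of infinite products is needed
for the modulus $3$, and two three-term relations suffice for the modulus $5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda$ be a partition in which no odd part is repeated. Writing each
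part as a row of $2$'s, followed by a $1$ if the part is odd, we obtain the
$2$-modular diagram of $\lambda$. For instance, $(8,5,2)$ gives
\[
\begin{matrix} 2&2&2&2\\ 2&2&1& \\ 2&&& \end{matrix}
\]
The $M_2$-rank of $\lambda$, due to Berkovich and Garvan \cite{BG}, is the
width of this diagram minus its height. Let $N_2(m,n)$ count the partitions of
$n$ of this kind with $M_2$-rank $m$, and let $N_2(s,\ell,n)$ count those with
$M_2$-rank congruent to $s$ modulo $\ell$. The empty partition is not counted,
a convention which fixes the constant terms below.

Lovejoy and Osburn \cite{LO} determined all of the series
\[
R_{st}(d)=\sum_{n\ge0}\bigl(N_2(s,\ell,\ell n+d)-N_2(t,\ell,\ell n+d)\bigr)q^n
\]
for $\ell=3$ and $5$. To state their results, we write
$(a_1,\dots,a_j;q)_\infty=\prod_{k\ge0}(1-a_1q^k)\cdots(1-a_jq^k)$ and
\[
L(a)=\frac{(-q^\ell;q^{2\ell})_\infty}{(q^{2\ell};q^{2\ell})_\infty}
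\sum_{n\in\mathbb Z}\frac{(-1)^nq^{2\ell n^2+3\ell n}}{1-q^{2\ell n+a}}.
\]

\begin{thm}[Lovejoy--Osburn]\label{main3}
If $\ell=3$, then
\begin{align*}
R_{01}(0)&=-1-3q^3L(4)+\frac{(q^6;q^6)_\infty^4(-q^3;q^3)_\infty^4(q;q^2)_\infty}
{(q^4;q^4)_\infty(q^2,q^{10},q^{12};q^{12})_\infty^2},\\
R_{01}(1)&=\frac{(-q^3,q^6;q^6)_\infty}{(q^2,q^4;q^6)_\infty},\qquad
R_{01}(2)=\frac{(q^3;q^3)_\infty(-q^6;q^6)_\infty}{(q,q^5;q^6)_\infty(q^4,q^8;q^{12})_\infty}.
\end{align*}
\end{thm}

\begin{thm}[Lovejoy--Osburn]\label{main5}
If $\ell=5$, then
\begin{align*}
R_{12}(0)&=-1-q^2L(2)+U, & R_{02}(0)&=1+2q^2L(2)-U,\\
R_{12}(1)&=0, & R_{02}(1)&=\frac{(-q^5,q^{10};q^{10})_\infty}{(q^2,q^8;q^{10})_\infty},\\
R_{12}(2)&=\frac{q\,C\,(q^2,q^{18};q^{20})_\infty}{(q,q^4;q^5)_\infty}, &
R_{02}(2)&=\frac{C\,(q^6,q^{14};q^{20})_\infty}{(q^2,q^3;q^5)_\infty},\\
R_{12}(3)&=\frac{(-q^5,q^{10};q^{10})_\infty}{(q^4,q^6;q^{10})_\infty}, & R_{02}(3)&=0,\\
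R_{12}(4)&=2q^3L(4)+V, & R_{02}(4)&=q^3L(4)+V,
\end{align*}
where $C=(q^5;q^5)_\infty(-q^{10};q^{10})_\infty$ and
\begin{align*}
U&=\frac{(q,q^9;q^{10})_\infty^2(q^{10};q^{10})_\infty^3(q^6,q^8,q^{12},q^{14};q^{20})_\infty}
{(q;q)_\infty(q^{20};q^{20})_\infty},\\
V&=\frac{(q^3,q^7,q^{10};q^{10})_\infty^2}{(q;q^2)_\infty(q^6,q^8,q^{12},q^{14},q^{20};q^{20})_\infty}.
\end{align*}
\end{thm}

The proof in \cite{LO} adapts the method of Atkin and Swinnerton-Dyer
\cite{ASD}. It uses a Lambert series identity of Chan \cite{Ch}, a duplication
formula for an auxiliary function and, when $\ell=5$, ten further identities,
five of which are left to the reader. Hickerson and Mortenson
\cite[Section 7]{HM2} sketched a second approach. Using their theorem on
Appell--Lerch sums at roots of unity \cite[Theorem 3.9]{HM1}, they express the
deviation of $N_2(s,\ell,n)$ from its average as two Appell--Lerch sums plus a
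sum of theta quotients, which must then be reduced to the products above.
Jennings-Shaffer \cite{JS} treated $\ell=7$ by means of harmonic Maass forms and
the valence formula.

In this paper we give a short and complete proof of both theorems. We quote
only the generating function \eqref{gf} and Jacobi's triple product identity.
The argument rests on a partial fraction identity, Lemma \ref{pf}, which relates
an Appell--Lerch sum to the $M_2$-rank generating function and one infinite
product. We first use it at a point where the product vanishes, turning the
generating function into a single Appell--Lerch sum. We then split that sum
into residue classes and use the same identity to turn each piece back. The
Lambert series in the theorems appear at once with the right coefficients, so
no duplication formula is needed. Moreover, the theta function by which we must
divide has only one term in its $3$-dissection and two in its $5$-dissection,
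against two and three in \cite{LO}. As a result, Theorem \ref{main3} can be read
off, and Theorem \ref{main5} needs only the two relations in Lemma \ref{prod}.

The ingredients have precedents. The case $a=1$, $e=0$ of Lemma \ref{pf} is
equivalent to an identity of Ramanujan \cite[Entry 12.4.2]{AB}, and the general
case can be deduced from the Appell--Lerch formulas in Mortenson
\cite[Section 2]{Mo}. Splitting a Lambert series into residue classes goes back
to \cite{ASD}, and Lemma \ref{diss} is a close relative of
\cite[Theorem 3.9]{HM1}. The idea of multiplying a rank generating function by
$(xq,q/x,q;q)_\infty$, where $x^5=1$, and exploiting the two-term dissection of
this product, was used for Dyson's rank by Garvan \cite{Ga}. Our contribution is
to combine these so that almost nothing remains to be verified.

Section 2 fixes notation and rewrites the generating function. Section 3
contains what we need about infinite products. The partial fraction identity
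and the resulting dissection, valid for every odd $\ell\ge3$, are proved in
Section 4, and in Section 5 we specialize to $\ell=3$ and $5$.

\section{Preliminaries}

Throughout, $0<|q|<1$. The triple product identity states that
\begin{equation}\label{jtp}
j(z;q):=(z,q/z,q;q)_\infty=\sum_{n\in\mathbb Z}(-1)^nq^{n(n+1)/2}z^{-n}.
\end{equation}
From the product we see that
\begin{equation}\label{jrel}
j(z;q)=j(q/z;q)=-zj(1/z;q),\qquad
j(z;q)j(-z;q)=\frac{(q;q)_\infty^2}{(q^2;q^2)_\infty}\,j(z^2;q^2).
\end{equation}
A special case of \eqref{jtp} is
\[
\psi(q):=\frac{(q^2;q^2)_\infty^2}{(q;q)_\infty}
=\sum_{n\text{ even}}q^{n(n+1)/2}=\sum_{n\text{ odd}}q^{n(n+1)/2}.
\]
For $e\in\{0,1\}$ put
\[
F_e(z;q):=\frac1{\psi(q)}\sum_{\substack{n\in\mathbb Z\\ n\equiv e\ (2)}}\frac{q^{n(n+1)/2}}{1-zq^n}.
\]
Replacing $n$ by $-n$ and by $n-1$, respectively, gives
\begin{equation}\label{Frel}
F_e(1/z;q)=-zF_e(z;q),\qquad F_e(zq;q)=1+zF_{1-e}(z;q).
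\end{equation}
In particular, $F_1(1;q)=0$.

Our starting point, like that of \cite{LO}, is Lovejoy's formula \cite{Lo}
\begin{equation}\label{gf}
\sum_{n\ge1}N_2(m,n)q^n=\frac{(-q;q^2)_\infty}{(q^2;q^2)_\infty}
\sum_{n\ge1}(-1)^{n+1}q^{2n^2-n+2|m|n}(1-q^{2n})\qquad(m\in\mathbb Z).
\end{equation}
It shows that $N_2(m,n)=N_2(-m,n)$ and that, for $|z|=1$ and $z\neq1$,
\begin{equation}\label{K}
K(z):=1+\sum_{n\ge1}\sum_{m\in\mathbb Z}N_2(m,n)z^m(-q)^n=(1-z)F_0(z;q).
\end{equation}
Indeed, the product in \eqref{gf} is $1/\psi(-q)$. Writing $t=q^{2n}$ and
summing the geometric series in $m$, we find that
\begin{align*}
\psi(q)K(z)&=1+\sum_{n\ge1}q^{2n^2-n}(1+t)\left(1-\frac{(1-t)^2}{(1-zt)(1-t/z)}\right)\\
&=1+(1-z)\sum_{n\ge1}\left(\frac{q^{2n^2+n}}{1-zq^{2n}}+\frac{q^{2n^2-n}}{1-zq^{-2n}}\right).
\end{align*}

\section{Infinite Product Identities}

From now on $\ell=2h+1\ge3$ is odd, $x$ is a primitive $\ell$th root of unity, and
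\[
y:=q^\ell,\qquad E:=(y^\ell;y^\ell)_\infty,\qquad [a]:=(y^a,y^{2\ell-a};y^{2\ell})_\infty.
\]
Thus $[2\ell-a]=[a]$, $[-a]=-y^{-a}[a]$ and $[0]=0$. Regrouping factors shows
that, for $0<r<\ell$,
\begin{equation}\label{regroup}
j(y^r;y^\ell)=E\,[r][\ell-r],\qquad
j(-y^r;y^\ell)=\frac{E\,[2r]}{[r][\ell-r]},\qquad
j(-1;y^\ell)=\frac{2E}{[\ell]}.
\end{equation}
The two lemmas of this section are well known, and we include their short proofs.

\begin{lem}\label{theta}
The product $(xq,q/x,q;q)_\infty$ equals $E\,[1][2]$ if $\ell=3$, and equals
\[
E\bigl([2][3]+(x^2+x^3)\,q\,[1][4]\bigr)
\]
if $\ell=5$.
\end{lem}

\begin{proof}
For $\ell=3$ both sides are $(y;y)_\infty$. For $\ell=5$, splitting \eqref{jtp}
according to $n$ modulo $5$ gives
\[
j(x;q)=\sum_{r=-2}^2(-x)^{-r}q^{r(r+1)/2}j(y^{2-r};y^5)
=(1-x)j(y^2;y^5)+(x^2-x^4)\,q\,j(y;y^5).
\]
Now divide by $1-x$.
\end{proof}

\begin{lem}\label{prod}
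If $\ell=5$, then
\[
[3][4]-y[1][2]=\frac{[1][4]^2[5]}{[2][3]},\qquad
[3][4]+y[1][2]=\frac{[2]^2[3][5]}{[1][4]}.
\]
\end{lem}

\begin{proof}
In $j(a;q)j(b;q)=\sum_{m,n}(-a)^m(-b)^nq^{\binom m2+\binom n2}$, write
$(m,n)=(u-v,u+v)$ or $(u-v+1,u+v)$ according to the parity of $m+n$. This gives
the familiar formula (cf.\ \cite[Theorem 1.1]{Hi})
\[
j(a;q)j(b;q)=j(-ab;q^2)j(-qb/a;q^2)-a\,j(-qab;q^2)j(-b/a;q^2).
\]
Replace $(a,b,q)$ by $(\pm y,\mp y^2,y^5)$, and use \eqref{regroup} together with
$E^2=[5]\,(y^{10};y^{10})_\infty^2$.
\end{proof}

\section{Two Lemmas}

For nonzero $a,b$ and $e\in\{0,1\}$, define
\[
A(a,b;q):=\sum_{n\in\mathbb Z}\frac{(-1)^nq^{n(n+1)/2}b^{-n}}{1+aq^n},\qquad
W_e(a,b;q):=\frac{b^{1-e}(q;q)_\infty^3\,j(q^ea/b;q^2)}{j(-a;q)\,j(q^eab;q^2)}.
\]
The first lemma is the partial fraction expansion of $W_e$ as a function of $a$.

\begin{lem}\label{pf}
If neither $-a$ nor $-b$ is an integral power of $q$, and $q^eab$ is not an
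integral power of $q^2$, then
\[
A(a,b;q)=j(b;q)F_e(ab;q)+W_e(a,b;q).
\]
\end{lem}

\begin{proof}
Fix $b$, and let $D_e(a)$ be the left side minus the right side. Shifting $n$ in
$A$ and applying \eqref{jrel} to $W_e$, we get
\[
A(aq,b;q)=j(b;q)+ab\,A(a,b;q),\qquad W_e(aq,b;q)=ab\,W_{1-e}(a,b;q).
\]
Together with \eqref{Frel}, these give
\begin{equation}\label{fe}
D_e(aq)=ab\,D_{1-e}(a).
\end{equation}
On $\mathbb C\setminus\{0\}$ the functions $D_0$ and $D_1$ have at most simple
poles, at the points $-q^n$ and $q^n/b$. As $a\to-1$, we have $(1+a)A\to1$ and
\[
(1+a)W_e\to\frac{b^{1-e}j(-q^e/b;q^2)}{j(-q^eb;q^2)}=1.
\]
At $a=1/b$ only $F_0$ and $W_0$ can be singular. As $a\to1/b$, we have
$(1-ab)F_0(ab;q)\to1/\psi(q)$ and, by \eqref{jrel},
\[
(1-ab)W_0\to\frac{b\,(q;q)_\infty^3\,j(b^{-2};q^2)}{j(-1/b;q)(q^2;q^2)_\infty^3}
=\frac{b\,j(1/b;q)}{\psi(q)}=-\frac{j(b;q)}{\psi(q)}.
\]
So $D_0$ and $D_1$ are regular at $-1$ and $1/b$, and hence by \eqref{fe} at
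every $a\ne0$. Write $D_e(a)=\sum_{n\in\mathbb Z}d_na^n$. Applying \eqref{fe}
twice gives $D_e(aq^2)=a^2b^2qD_e(a)$, that is, $d_n=b^2q^{1-2n}d_{n-2}$. The
Laurent series therefore diverges unless every $d_n$ is zero.
\end{proof}

Now put $e(s)=1$ for $|s|\le1$ and $e(s)=0$ otherwise, and for $|r|,|s|\le h$ let
\[
w(r,s):=(-1)^{r+s}q^{r(r+\ell)/2-rs}\,E^{-2}\,W_{e(s)}(y^r,y^{s-r};y^\ell).
\]
By \eqref{jrel} we have $W_e(1/a,1/b;q)=aW_e(a,b;q)$, so that
\begin{equation}\label{sym}
w(-r,-s)=w(r,s).
\end{equation}
For $r\ge0$, equation \eqref{regroup} gives
\begin{equation}\label{w}
w(r,s)=(-1)^{r+s}q^{r(r+\ell)/2-rs}\,u_r\times
\begin{cases}
\,[\ell+2r-s]/[\ell+s]&\text{if }|s|\le1,\\
\,y^{s-r}[2r-s]/[s]&\text{if }|s|\ge2,
\end{cases}
\end{equation}
where $u_0=[\ell]/2$ and $u_r=[r][\ell-r]/[2r]$ for $r>0$.

\begin{lem}\label{diss}
With $z=x^2$, we have
\begin{align*}
K(z)&=(1-z)\sum_{s=1}^h(z^{h-s}-z^{h+s})\,q^{-\binom{h-s+1}2}F_{e(s)}(y^s;y^\ell)\\
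&\quad+\frac{(-x)^h(1+x)E^2}{(xq,q/x,q;q)_\infty}\sum_{r,s=-h}^hx^{-r-s}w(r,s).
\end{align*}
\end{lem}

\begin{proof}
Since $W_0(x,x;q)=0$, Lemma \ref{pf} and a finite geometric series give
\begin{equation}\label{start}
j(x;q)F_0(z;q)=A(x,x;q)
=\sum_{k=0}^{\ell-1}\sum_{n\in\mathbb Z}\frac{(-x)^{k-n}q^{n(n+1)/2+kn}}{1+y^n}.
\end{equation}
Write $k=h-s$ and $n=\ell m+r$ with $|r|,|s|\le h$. The numerator becomes
\[
c(r,s)\,(-1)^my^{\ell m(m+1)/2-(s-r)m},\qquad\text{where}\quad
c(r,s):=(-x)^{h-r-s}q^{r(r+\ell)/2-rs}.
\]
Hence \eqref{start} equals $\sum_{r,s}c(r,s)A(y^r,y^{s-r};y^\ell)$. Apply Lemma
\ref{pf} to each term with $e=e(s)$, which is allowed because $e(0)=1$. We obtain
\begin{equation}\label{middle}
\begin{aligned}
j(x;q)F_0(z;q)&=\sum_sF_{e(s)}(y^s;y^\ell)\sum_rc(r,s)j(y^{s-r};y^\ell)\\
&\quad+(-x)^hE^2\sum_{r,s}x^{-r-s}w(r,s).
\end{aligned}
\end{equation}
By \eqref{jtp}, the inner sum in the first line is the inner sum of \eqref{start}
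with its denominators removed. Replacing $n$ by $n-k$ shows that it equals
\[
\sum_{n\in\mathbb Z}(-x)^{k-n}q^{n(n+1)/2+kn}=z^kq^{-\binom{k+1}2}j(x;q).
\]
In the first line of \eqref{middle}, the term $s=0$ vanishes since
$F_1(1;y^\ell)=0$. The terms $s$ and $-s$ combine by \eqref{Frel}, because
$\binom{h+s+1}2=\binom{h-s+1}2+\ell s$. Multiplying by $(1-z)/j(x;q)$ and using
\eqref{K} gives the result.
\end{proof}

\section{Proofs of Theorems \ref{main3} and \ref{main5}}

For a series $f$ in $y$, let $f^*$ be the series obtained by writing $-q$ in
place of $y$. Thus
\begin{equation}\label{read}
\sum_{n\ge1}\bigl(N_2(s,\ell,n)-N_2(t,\ell,n)\bigr)(-q)^n=\sum_{d=0}^{\ell-1}(-q)^df_d(y)
\quad\text{implies}\quad R_{st}(d)=f_d^*.
\end{equation}
We first translate the series in the two theorems into our notation. Put $2n+1$
or $2n$ for the index in $F_e$. Using $1/(1-X)=1+X/(1-X)$ for the second formula
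below and $F_1(y;y^5)=-y^{-1}F_1(y^{-1};y^5)$ for the third, we have
\begin{equation}\label{lambert}
\begin{aligned}
\ell=3:&\quad F_1(y;y^3)^*=-q^3L(4),\\
\ell=5:&\quad F_0(y^2;y^5)^*=1+q^2L(2),\qquad \bigl(y^{-1}F_1(y;y^5)\bigr)^*=q^3L(4).
\end{aligned}
\end{equation}
The products in $R_{01}(1)$, $R_{02}(1)$ and $R_{12}(3)$ are visibly $(E/[2])^*$,
$(E/[2])^*$ and $(E/[4])^*$. The others are the products $f^*$ in the following
table. To see this, use $1+X=(1-X^2)/(1-X)$ to write both forms as
$\prod_{n\ge1}(1-q^n)^{c_n}$. In each case $c_n$ depends only on $\pm n$ modulo
$4\ell$, we have $c_{4\ell}=1$, and both forms have the exponents shown.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|l}
\ell&\text{product in}&f&c_1,\dots,c_{2\ell}\\ \hline
3&R_{01}(0)&E\,[3]/([1][2])&1,-2,-3,-1,1,4\\
3&R_{01}(2)&E\,[1]/([2][3])&-1,0,1,-1,-1,0\\
5&U&E\,[3]/([1][4])&1,-1,-1,-1,-1,0,-1,0,1,2\\
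5&V&E\,[1]/([2][3])&-1,0,1,0,-1,-1,1,-1,-1,2\\
5&R_{02}(2)&E\,[3]/([2][5])&0,-1,-1,0,1,1,-1,-1,0,0\\
5&R_{12}(2)/q&E\,[1]/([4][5])&-1,1,0,-1,1,-1,0,0,-1,0
\end{array}
\]

\begin{proof}[Proof of Theorem \ref{main3}]
Here $h=1$, $(1-z)(1-z^2)=3$ and $-x(1+x)=1$. By \eqref{w},
\[
w(0,s)=(-1)^s\frac{[3]}2,\qquad w(1,-1)=0,\qquad
w(1,0)=-q^2\frac{[1]^2}{[3]},\qquad w(1,1)=q[1].
\]
By \eqref{sym} and $x+x^{-1}=-1$, the double sum in Lemma \ref{diss} is
$[3]-q[1]+q^2[1]^2/[3]$. Lemma \ref{theta} now gives
\[
K(z)=3F_1(y;y^3)+\frac{E\,[3]}{[1][2]}-q\,\frac{E}{[2]}+q^2\,\frac{E\,[1]}{[2][3]}.
\]
Since $K(z)=1+\sum_{n\ge1}(N_2(0,3,n)-N_2(1,3,n))(-q)^n$, the theorem follows
from \eqref{read}, \eqref{lambert} and the table.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main5}]
Here $h=2$. Put
\[
\alpha=[2][3],\qquad\beta=q[1][4],\qquad\gamma=z+z^{-1}=x^2(1+x),
\]
and note that $\gamma^2=1-\gamma$. Lemmas \ref{theta} and \ref{diss} give
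\begin{equation}\label{K5}
K(z)=(2-\gamma)F_0(y^2;y^5)+(1+2\gamma)q^{-1}F_1(y;y^5)+\frac{E\,T}{\alpha+\gamma\beta},
\end{equation}
where $T=\gamma\sum_{r,s}x^{-r-s}w(r,s)$. By \eqref{w}, we have $w(0,0)=[5]/2$
and $w(0,s)=-[5]/2$ for $s\ne0$, so the terms with $r=0$ contribute
$\gamma[5]=(1-\gamma^2)[5]$ to $T$. For $r=1,2$ the values of $w(r,s)$ are
\[
\renewcommand{\arraystretch}{2.3}
\begin{array}{c|ccccc}
&s=-2&s=-1&s=0&s=1&s=2\\ \hline
r=1&\dfrac{[1][4]^2}{[2]^2}&q^4[1]&-q^3\dfrac{[1][3][4]}{[2][5]}&q^2\dfrac{[1][4]}{[2]}&0\\
r=2&-q[3]&0&q^7\dfrac{[1][2][3]}{[4][5]}&-y\dfrac{[2]^2[3]}{[4]^2}&q^3\dfrac{[2][3]}{[4]}
\end{array}
\]
By \eqref{sym}, each of these enters $T$ with weight $\gamma(x^{r+s}+x^{-r-s})$,
which is $2\gamma$, $-1$ or $\gamma^2$ according as $r+s\equiv0$, $\pm1$ or
$\pm2\pmod5$. Therefore
\begin{equation}\label{T}
T=(B_1-\gamma^2B_2)-2\gamma q[3]+\gamma^2B_3-B_4+2\gamma q^4[1],
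\end{equation}
where
\begin{align*}
B_1&:=[5]-\frac{[1][4]^2}{[2]^2}=y\frac{[1]^2[4]}{[2][3]},&
B_2&:=[5]+y\frac{[2]^2[3]}{[4]^2}=\frac{[2][3]^2}{[1][4]},\\
B_4&:=q^3\frac{[2][3]}{[4]}-q^3\frac{[1][3][4]}{[2][5]}=q^8\frac{[1]^2}{[5]},&
B_3&:=q^2\frac{[1][4]}{[2]}+q^7\frac{[1][2][3]}{[4][5]}=q^2\frac{[3]^2}{[5]}.
\end{align*}
Once denominators are cleared, both evaluations on the right are the first
relation of Lemma \ref{prod}, and both on the left are the second.

It remains to divide $T$ by $\alpha+\gamma\beta$. In terms of
\begin{gather*}
P_0=\frac{[3]}{[1][4]},\qquad P_1=\frac q{[2]},\qquad P_2=\frac{q^2[3]}{[2][5]},\\
P_3=\frac{q^3}{[4]},\qquad P_4=\frac{q^4[1]}{[2][3]},\qquad P_7=\frac{q^7[1]}{[4][5]},
\end{gather*}
the quantities in \eqref{T} read, term by term,
\begin{align*}
B_1&=\beta P_4,& B_3&=\beta P_1+\alpha P_7=\alpha P_2,& q[3]&=\beta P_0=\alpha P_1,\\
B_2&=\alpha P_0,& B_4&=\alpha P_3-\beta P_2=\beta P_7,& q^4[1]&=\beta P_3=\alpha P_4.
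\end{align*}
Consequently, using $\gamma^2=1-\gamma$,
\begin{align*}
&(\alpha+\gamma\beta)\bigl(-\gamma^2P_0-P_1+P_2-\gamma P_7-\gamma P_3+(1+\gamma)P_4\bigr)\\
&\quad=(B_1-\gamma^2B_2)-(1+\gamma^3)q[3]+(1-\gamma)B_3-(\gamma+\gamma^2)B_4
+(1+\gamma-\gamma^2)q^4[1]\\
&\quad=T.
\end{align*}

Insert this in \eqref{K5}. Since $z^2+z^{-2}=-1-\gamma$, the coefficient of
$(-q)^n$ in $K(z)-1$ is
\[
\bigl(N_2(0,5,n)-N_2(2,5,n)\bigr)+\gamma\bigl(N_2(1,5,n)-N_2(2,5,n)\bigr).
\]
As $\gamma$ is irrational, we may compare the coefficients of $1$ and $\gamma$.
This yields
\begin{align*}
\sum_{n\ge1}\bigl(N_2(0,5,n)-N_2(2,5,n)\bigr)(-q)^n
&=-1+2F_0(y^2;y^5)+q^4y^{-1}F_1(y;y^5)\\*
&\qquad+E(-P_0-P_1+P_2+P_4),\\
\sum_{n\ge1}\bigl(N_2(1,5,n)-N_2(2,5,n)\bigr)(-q)^n
&=-F_0(y^2;y^5)+2q^4y^{-1}F_1(y;y^5)\\*
&\qquad+E(P_0-P_7-P_3+P_4).
\end{align*}
Each $P_i$ is $q^i$ times a series in $y$. So by \eqref{read}, \eqref{lambert}
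and the table of products, these two equations are the ten formulas of the
theorem.
\end{proof}

\section{Concluding Remarks}

Lovejoy and Osburn point out two drawbacks of the method of \cite{ASD}: the
formulas have to be known in advance, and each application calls for its own
$q$-series identities. For the $M_2$-rank, Lemma \ref{diss} produces the Lambert
series and an explicit remainder for every odd $\ell\ge3$, with nothing guessed.
The only step that depends on $\ell$ is the division of a finite sum of products
by $(xq,q/x,q;q)_\infty$. For $\ell=7$ this divisor has three terms in its
dissection. We have not carried out that division, which might lead to an
elementary proof of the formulas in \cite{JS}.

\end{document}
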